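\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}_{1}}
\newcommand{\M}{\mathcal{M}_{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\da}{\,\mathrm{d}\mathfrak{a}(a)}
\newcommand{\fs}{f_{\m}^{\sharp}}
\newcommand{\fb}{f_{\m}^{\flat}}
\newcommand{\ff}{\mathfrak{f}_{\m}}
\newcommand{\Om}{\mathit{\Omega}_{\m}^{\sharp}}
\newcommand{\Mh}{\hat{M}_{\m}}
\newcommand{\Cs}{\mathcal{C}_{\m}^{\sharp}}
\newcommand{\rp}{\mathrm{r}_{+}}
\DeclareMathOperator{\Tr}{Trace}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Pinning of order parameters]{Pinning of Order Parameters and the Thermodynamic Game of Long--Range Fermi Systems}
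\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the main theorems of Bru and de Siqueira Pedra on lattice fermions with long--range interactions, for their whole Banach space $\mathcal{M}_{1}$ of models. These are the variational principle for the pressure, the structure of the set of generalized equilibrium states, the min--max and max--min formulas, and the gap equations. The key step is an elementary lemma on matrices: pinning an almost conserved intensive observable by an optimally centered quadratic penalty does not change the pressure. The proof uses no de Finetti--St{\o}rmer theorem, ergodic decomposition, $\Gamma$--regularization or min--max theorem.
\end{abstract}

\maketitle

\section*{Preface}

For a lattice Fermi system with a short--range interaction, the pressure is minus the minimum of the free--energy density over translation invariant (t.i.) states. Hamiltonians of BCS type also contain squares of space averages and fall outside this theory. Bru and de Siqueira Pedra \cite{BP} developed the thermodynamics of a Banach space $\M$ of such models. They single out four main results, \cite[Theorems 2.12, 2.21, 2.36 and 2.39]{BP}. The first expresses the pressure by two variational problems on t.i.\ states. The others rest on it and describe the equilibrium states through a two--person zero--sum game. We prove all four under the original hypotheses, without using any lemma of \cite{BP}.

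The main difficulty is the upper bound on the pressure. A self--adjoint $X$ satisfies $\rho(X^{2})\geq\rho(X)^{2}$ in every state $\rho$. This is what one needs for a \emph{repulsive} term $+X^{2}$ in the energy per site. For an \emph{attractive} term $-X^{2}$ the inequality points the wrong way, and the variance of $X$ in the Gibbs state need not vanish when phases coexist. In \cite{BP} this is overcome by comparison with permutation invariant models of large blocks, which are solved by a fermionic St{\o}rmer theorem.

We add instead the penalty $(X-t)^{2}$, which turns $-X^{2}$ into the linear term $t^{2}-2tX$. Lemma \ref{pinning} shows that, after optimizing over $t\in\mathbb{R}$, the penalty does not change the pressure. Apart from boundedness, it only requires that the commutator of $X$ with the energy per site tends to zero, at no particular rate. The attractions can thus be removed one by one.

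Part \ref{part I} contains the setting and the results, Theorems \ref{thm pressure}, \ref{thm structure}, \ref{thm game} and \ref{thm gap}. Earlier work, including the zero--temperature localization argument of Hainzl and Panza \cite{HaPa}, is discussed in Section \ref{remarks}. Part \ref{part II} contains the proofs. The standard facts (S1)--(S5) which we quote are stated in Section \ref{appendix}. None of them concerns long--range models.

\part{Main Results and Discussions}\label{part I}

\section{Lattice Fermions and Long--Range Models}

\subsection{States and local interactions}

Fix $d\in\mathbb{N}$, a finite spin set $\mathrm{S}$ and an inverse temperature $\beta\in(0,\infty)$. Let $\U$ be the CAR $C^{\ast}$--algebra with generators $a_{x,\mathrm{s}}$, $x\in\mathbb{Z}^{d}$, $\mathrm{s}\in\mathrm{S}$. For finite $\Lambda\subseteq\mathbb{Z}^{d}$, the generators with $x\in\Lambda$ generate a full matrix algebra $\U_{\Lambda}$, whose elements are called \emph{local}. An element or a state is \emph{even} if it is invariant under $a_{x,\mathrm{s}}\mapsto-a_{x,\mathrm{s}}$. Even elements of disjoint regions commute. We write $\alpha_{x}$ for the translations and set
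\[
\Lambda_{l}:=\{-l,\ldots,l\}^{d},\qquad A_{l}:=\frac{1}{|\Lambda_{l}|}\sum_{x\in\Lambda_{l}}\alpha_{x}(A),\qquad A\in\U,\ l\in\mathbb{N}.
\]

The convex set $E_{1}$ of t.i.\ states always carries the weak$^{\ast}$--topology, in which it is compact and metrizable. Infima and minima of functionals of states are taken over $E_{1}$, unless stated otherwise. Let $S$ be the von Neumann entropy and $\rho_{\Lambda}$ the restriction of $\rho$ to $\U_{\Lambda}$. By (S2) and (S4), the entropy density and the space--averaging functional
\[
s(\rho):=\lim_{l\to\infty}\frac{S(\rho_{\Lambda_{l}})}{|\Lambda_{l}|},\qquad\Delta_{A}(\rho):=\lim_{l\to\infty}\rho(A_{l}^{\ast}A_{l})
\]
exist on $E_{1}$ and are bounded, affine and upper semi--continuous.

A \emph{t.i.\ interaction} is a family $\Psi$ of even self--adjoint elements $\Psi_{\Lambda}\in\U_{\Lambda}$, indexed by the finite non--empty sets, with $\Psi_{\Lambda+x}=\alpha_{x}(\Psi_{\Lambda})$. Those with $\Vert\Psi\Vert:=\sum_{\Lambda\ni0}|\Lambda|^{-1}\Vert\Psi_{\Lambda}\Vert<\infty$ form the real Banach space $\W$. For $\Psi\in\W$ let
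\[
u_{l}^{\Psi}:=\frac{1}{|\Lambda_{l}|}\sum_{\Lambda\subseteq\Lambda_{l}}\Psi_{\Lambda},\qquad\ee_{\Psi}:=\sum_{\Lambda\ni0}\frac{\Psi_{\Lambda}}{|\Lambda|},\qquad e_{\Psi}(\rho):=\rho(\ee_{\Psi}).
\]
The free--energy density $f_{\Psi}:=e_{\Psi}-\beta^{-1}s$ is affine and lower semi--continuous. Its minimizers form a non--empty compact convex set $M_{\Psi}$.

\subsection{Long--range models}

Fix a separable measure space $(\A,\mathfrak{A},\mathfrak{a})$ and a measurable function $a\mapsto\gamma_{a}\in\{-1,1\}$. The sets $\A_{\pm}:=\{a:\gamma_{a}=\pm1\}$ index the repulsions ($+$) and the attractions ($-$). Accordingly, $L^{2}(\A,\mathbb{C})=L_{-}^{2}\oplus L_{+}^{2}$, and we write $c=c_{-}+c_{+}$. Let $\mathcal{L}^{2}(\A,\W)$ be the Bochner space, in which step functions with support of finite measure are dense.

\begin{definition}[Long--range models]
The space of models is
\[
\M:=\W\times\mathcal{L}^{2}(\A,\W)\times\mathcal{L}^{2}(\A,\W).
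\]
A model $\m=(\Phi,\{\Phi_{a}\},\{\Phi_{a}^{\prime}\})$ has the norm $\Vert\m\Vert:=\Vert\Phi\Vert+\Vert\Phi_{a}\Vert_{2}+\Vert\Phi_{a}^{\prime}\Vert_{2}$. Its Hamiltonian in $\Lambda_{l}$ is $|\Lambda_{l}|h_{l,\m}$, where
\[
h_{l,\m}:=u_{l}^{\Phi}+\int_{\A}\gamma_{a}\,b_{l,a}^{\ast}b_{l,a}\da,\qquad b_{l,a}:=u_{l}^{\Phi_{a}}+iu_{l}^{\Phi_{a}^{\prime}}.
\]
\end{definition}

Put $\ee_{a}:=\ee_{\Phi_{a}}+i\ee_{\Phi_{a}^{\prime}}$ and define, for $\rho\in E_{1}$,
\[
\tau(\rho):=\{\rho(\ee_{a})\}_{a\in\A}\in L^{2}(\A,\mathbb{C}),\qquad\Delta_{\pm}(\rho):=\int_{\A_{\pm}}\Delta_{\ee_{a}}(\rho)\da.
\]
The bound $\Vert\Phi_{a}\Vert+\Vert\Phi_{a}^{\prime}\Vert$ on $\Vert\ee_{a}\Vert$ is square integrable. By dominated convergence, the \emph{order parameter} $\tau=\tau_{-}+\tau_{+}$ is a continuous affine map into $L^{2}(\A,\mathbb{C})$ with its norm topology. By Fatou's lemma, the affine functionals $\Delta_{\pm}$ are upper semi--continuous.

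\begin{definition}[Free--energy density functionals]
For $\m\in\M$, define on $E_{1}$
\begin{align*}
\fs&:=f_{\Phi}+\Delta_{+}-\Delta_{-},\\
\fb&:=f_{\Phi}+\Vert\tau_{+}\Vert_{2}^{2}-\Delta_{-},\\
g_{\m}&:=f_{\Phi}+\Vert\tau_{+}\Vert_{2}^{2}-\Vert\tau_{-}\Vert_{2}^{2}.
\end{align*}
\end{definition}

All three functionals are bounded, and $\fs$ is affine. The functional $g_{\m}$ is lower semi--continuous, so its minimizers form a non--empty compact set $\Mh$.

\section{Thermodynamics of Long--Range Models}

\subsection{Existence of the pressure}

For self--adjoint $H\in\U_{\Lambda_{l}}$, let
\[
p_{l}[H]:=\frac{1}{\beta|\Lambda_{l}|}\ln\Tr\mathrm{e}^{-\beta|\Lambda_{l}|H}.
\]

\begin{theorem}[Variational principles for the pressure]\label{thm pressure}
\mbox{ }\newline
\emph{(i)} For every $\m\in\M$, the limit $\mathrm{P}_{\m}^{\sharp}:=\lim_{l\to\infty}p_{l}[h_{l,\m}]$ exists, is finite, and
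\[
\mathrm{P}_{\m}^{\sharp}=-\inf\fs=-\min g_{\m}.
\]
\emph{(ii)} The map $\m\mapsto\mathrm{P}_{\m}^{\sharp}$ is Lipschitz continuous on bounded subsets of $\M$.
\end{theorem}

\subsection{Generalized t.i.\ equilibrium states}

The functional $\fs$ need not be lower semi--continuous. One therefore defines the set $\Om$ of \emph{generalized t.i.\ equilibrium states} as the set of limit points of sequences $\{\rho_{n}\}\subseteq E_{1}$ with $\fs(\rho_{n})\to\inf\fs$. We write $\mathcal{E}(K)$ for the set of extreme points of a convex set $K$.

\begin{theorem}[Structure of $\Om$]\label{thm structure}
Let $\m\in\M$.\newline
\emph{(i)} The set $\Om$ is compact and convex, and $\Om=\overline{\mathrm{co}}(\Mh)$.\newline
\emph{(ii)} $\mathcal{E}(\Om)\subseteq\Mh$.\newline
\emph{(iii)} Every $\omega\in\Om$ is the barycenter of a probability measure $v_{\omega}$ on $\Om$ with $v_{\omega}(\mathcal{E}(\Om))=1$.
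\end{theorem}

\subsection{The thermodynamic game}

For $c\in L^{2}(\A,\mathbb{C})$, the \emph{approximating interaction} and its pressure are
\[
\Phi(c):=\Phi+2\int_{\A}\gamma_{a}\big((\re c_{a})\Phi_{a}+(\operatorname{Im}c_{a})\Phi_{a}^{\prime}\big)\da,\qquad P_{\m}(c):=\mathrm{P}_{(\Phi(c),0,0)}^{\sharp}.
\]

\begin{definition}[Thermodynamic game]
The payoff on $L_{-}^{2}\times L_{+}^{2}$ is
\[
\ff(c_{-},c_{+}):=\Vert c_{-}\Vert_{2}^{2}-\Vert c_{+}\Vert_{2}^{2}-P_{\m}(c_{-}+c_{+}),
\]
and the conservative values are
\[
\mathrm{F}_{\m}^{\flat}:=\sup_{c_{+}}\inf_{c_{-}}\ff(c_{-},c_{+}),\qquad\mathrm{F}_{\m}^{\sharp}:=\inf_{c_{-}}\sup_{c_{+}}\ff(c_{-},c_{+}).
\]
The set of $d_{-}\in L_{-}^{2}$ attaining the infimum in $\mathrm{F}_{\m}^{\sharp}$ is denoted by $\Cs$.
\end{definition}

\begin{theorem}[Conservative values of the game]\label{thm game}
Let $\m\in\M$.\newline
\emph{(}$\flat$\emph{)} $\mathrm{P}_{\m}^{\flat}:=-\inf\fb=-\mathrm{F}_{\m}^{\flat}$.\newline
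\emph{(}$\sharp$\emph{)} $\mathrm{P}_{\m}^{\sharp}=-\mathrm{F}_{\m}^{\sharp}$. For every $c_{-}\in L_{-}^{2}$, the map $\ff(c_{-},\cdot)$ has a unique maximizer $\rp(c_{-})$. Moreover, $\Cs=\tau_{-}(\Mh)$ is non--empty and norm--compact.
\end{theorem}

\subsection{Gap equations}

The equilibrium states of $\Phi(c)$ which reproduce the order parameter $c$ form the set
\[
\Om(c):=\{\omega\in M_{\Phi(c)}:\tau(\omega)=c\}.
\]

\begin{theorem}[Gap equations]\label{thm gap}
Let $\m\in\M$. The sets $\Om(d_{-}+\rp(d_{-}))$, $d_{-}\in\Cs$, are non--empty, pairwise disjoint, convex and compact. Furthermore,
\begin{align*}
\text{\emph{(i)}}&\quad\Mh=\bigcup_{d_{-}\in\Cs}\Om(d_{-}+\rp(d_{-})),\\
\text{\emph{(ii)}}&\quad\mathcal{E}(\Om)\subseteq\bigcup_{d_{-}\in\Cs}\mathcal{E}\big(\Om(d_{-}+\rp(d_{-}))\big).
\end{align*}
\end{theorem}

\subsection{Concluding remarks}\label{remarks}

\subsubsection*{Earlier approaches to the pressure}

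The linearization of attractive squares goes back to the approximating Hamiltonian method of Bogoliubov Jr.\ and his collaborators \cite{Bog,BBZKT}. That method assumes quantitative bounds on single and double commutators, and a clustering condition for the repulsions. See \cite[Section 10.2]{BP} for why it does not cover $\M$ as it stands.

A second approach starts from the theorem of Petz, Raggio and Verbeure \cite{PRV} on permutation invariant systems. It was carried over to interacting spins, by a decomposition into blocks, in \cite{HMOP,DMNR}, and to fermions in \cite[Chapters 5--6]{BP}. Dorlas \cite{Dor} has reproved the permutation invariant case by the Trotter formula and large deviations for path measures. For spins, Ogata's theorem \cite{Oga} approximates macroscopic observables by exactly commuting matrices. We do not need this much deeper fact.

The closest precursor of Lemma \ref{pinning} known to us is the work of Hainzl and Panza \cite{HaPa}. They combine approximating Hamiltonians with an IMS localization \cite[Section 3.1]{CFKS} of the collective pair field to treat the reduced BCS Hamiltonian at zero temperature. Lemma \ref{pinning} applies such a localization to the partition function. The additional step is Jensen's trace inequality (cf.\ \cite{HaPe}), which loses only a factor independent of the volume. Quadratic penalties in non--commuting additive observables also occur in the squeezed ensembles of \cite{YS}.

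\subsubsection*{Comparison with the original proof}

Four parts of the argument of \cite{BP} are replaced.
\begin{itemize}
\item Lemma \ref{pinning} replaces the St{\o}rmer theorem, the thermodynamics of permutation invariant models and the reduction to such models.
\item The identity $\inf\fs=\min g_{\m}$ is derived in \cite{BP} from the ergodicity of extreme states and an extension of the Bauer maximum principle. Here it is a by--product of the chain of inequalities (\ref{chain}).
\item Theorem \ref{thm structure} is derived in \cite{BP} from the ergodic decomposition and a theory of minimizers of $\Gamma$--regularizations. Here it follows by perturbing $\Phi$ in Theorem \ref{thm pressure}. This is the usual computation of the directional derivative of a minimum. A related route, through the Lanford--Robinson theorem, is mentioned in \cite[Remark 2.22]{BP}.
\item One first variation, Lemma \ref{variation}, replaces the min--max theorem and the study of the payoff in the weak topology. For the variational part of the theory with general convex non--linearities, see Bru, de Siqueira Pedra and Lopes \cite{BPL}.
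\end{itemize}
Other ingredients are kept and reproved below. Averaged products of block states are classical \cite{Isr}. The reduction to step functions, the treatment of purely repulsive models, and the completion of squares followed by an exchange of two infima all appear in \cite[Chapters 6--9]{BP}.

\part{Proofs and Complementary Results}\label{part II}

\section{Pinning of an Almost Conserved Observable}

For a bounded sequence of self--adjoint $H_{l}\in\U_{\Lambda_{l}}$, let
\[
\bar{p}[H_{l}]:=\limsup_{l\to\infty}p_{l}[H_{l}].
\]

\begin{lemma}[Pinning]\label{pinning}
Let $H_{l},X_{l}\in\U_{\Lambda_{l}}$ be bounded sequences of self--adjoint elements with $\Vert[H_{l},X_{l}]\Vert\to0$. Then
\[
\bar{p}[H_{l}]=\sup_{t\in\mathbb{R}}\ \bar{p}\big[H_{l}+(X_{l}-t)^{2}\big].
\]
\end{lemma}

\begin{proof}
The inequality ``$\geq$'' holds because $p_{l}$ is decreasing, see (S3). For the converse, fix $\delta>0$. Let $\chi(x):=\cos(\frac{\pi x}{2\delta})$ for $|x|\leq\delta$ and $\chi(x):=0$ otherwise, so that $\sum_{t\in\delta\mathbb{Z}}\chi(x-t)^{2}=1$. Suppressing the index $l$, put
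\[
J_{t}:=\chi(X_{l}-t),\qquad K_{t}:=H_{l}+(X_{l}-t)^{2}.
\]
As $X_{l}$ is bounded, there is a finite set $T\subseteq\delta\mathbb{Z}$, independent of $l$, with $\sum_{t\in T}J_{t}^{2}=\mathbf{1}$. For every polynomial $q$ we have $\Vert[H_{l},q(X_{l})]\Vert\to0$. The Weierstrass approximation theorem then gives $\Vert[H_{l},J_{t}]\Vert\to0$. Hence, for all large $l$,
\begin{equation}\label{IMS}
\sum_{t\in T}J_{t}K_{t}J_{t}=H_{l}+\sum_{t\in T}J_{t}[H_{l},J_{t}]+\sum_{t\in T}J_{t}^{2}(X_{l}-t)^{2}\leq H_{l}+2\delta^{2}.
\end{equation}
Let $\nu:=\beta|\Lambda_{l}|$ and let $\psi$ be a unit eigenvector of $H_{l}$ with eigenvalue $\lambda$. Use (\ref{IMS}), and then Jensen's inequality for the spectral measure of $\bigoplus_{t}K_{t}$ in the unit vector $\bigoplus_{t}J_{t}\psi$:
\[
\mathrm{e}^{-\nu(\lambda+2\delta^{2})}\leq\exp\Big(-\nu\sum_{t\in T}\langle J_{t}\psi,K_{t}J_{t}\psi\rangle\Big)\leq\sum_{t\in T}\langle\psi,J_{t}\mathrm{e}^{-\nu K_{t}}J_{t}\psi\rangle.
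\]
Summing over an orthonormal eigenbasis of $H_{l}$ and using $J_{t}^{2}\leq\mathbf{1}$, we get
\[
\mathrm{e}^{-2\nu\delta^{2}}\Tr\mathrm{e}^{-\nu H_{l}}\leq|T|\max_{t\in T}\Tr\mathrm{e}^{-\nu K_{t}}.
\]
Since $T$ is finite and independent of $l$, it follows that
\[
\bar{p}[H_{l}]\leq2\delta^{2}+\max_{t\in T}\bar{p}\big[H_{l}+(X_{l}-t)^{2}\big].
\]
As $\delta>0$ is arbitrary, the lemma is proven.
\end{proof}

\section{Analysis of the Pressure}

\subsection{Space averages and block states}

We first record that energies per site are space averages, up to small errors, and hence almost commute.

\begin{lemma}[Energies per site]\label{averages}
For $\Psi,\Psi^{\prime}\in\W$ and $\m\in\M$, one has $\Vert u_{l}^{\Psi}\Vert\leq\Vert\Psi\Vert$ and, as $l\to\infty$,\newline
\emph{(i)} $\Vert u_{l}^{\Psi}-(\ee_{\Psi})_{l}\Vert\to0$ and $\int_{\A}\Vert b_{l,a}-(\ee_{a})_{l}\Vert^{2}\da\to0$,\newline
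\emph{(ii)} $\Vert[u_{l}^{\Psi},u_{l}^{\Psi^{\prime}}]\Vert\to0$.
\end{lemma}

\begin{proof}
Distributing each term of the interaction equally among its sites gives
\[
u_{l}^{\Psi}=\sum_{\Lambda\ni0}\frac{1}{|\Lambda|\,|\Lambda_{l}|}\sum_{x\in\Lambda_{l}:\ \Lambda+x\subseteq\Lambda_{l}}\alpha_{x}(\Psi_{\Lambda}),
\]
whence the norm bound. Without the condition $\Lambda+x\subseteq\Lambda_{l}$ this sum is $(\ee_{\Psi})_{l}$. At fixed $\Lambda$, the condition excludes a vanishing fraction of the sites $x$. So (i) follows by dominated convergence, first in $\Lambda$ and then in $a$.

For even local $A,B$ we have $[\alpha_{x}(A),\alpha_{y}(B)]=0$ when $|x-y|$ is large. Thus $\Vert[A_{l},B_{l}]\Vert=\mathcal{O}(|\Lambda_{l}|^{-1})$. Since $\ee_{\Psi},\ee_{\Psi^{\prime}}$ are norm limits of even local elements and $\Vert A_{l}\Vert\leq\Vert A\Vert$, (ii) follows from (i).
\end{proof}

Let $\sigma_{l}$ be an even state on $\U_{\Lambda_{l}}$. By (S1), its translates to the blocks $\Lambda_{l}+(2l+1)x$, $x\in\mathbb{Z}^{d}$, have a product state $\tilde{\sigma}_{l}$ on $\U$. This state is periodic, so
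\[
\hat{\sigma}_{l}(A):=\tilde{\sigma}_{l}(A_{l}),\qquad A\in\U,
\]
defines a t.i.\ state. We compare its free--energy density with
\[
g_{l,\m}(\sigma_{l}):=\sigma_{l}(u_{l}^{\Phi})+\int_{\A}\gamma_{a}|\sigma_{l}(b_{l,a})|^{2}\da-\frac{S(\sigma_{l})}{\beta|\Lambda_{l}|}.
\]

\begin{lemma}[Block states]\label{blocks}
For every $\m\in\M$ and every sequence of even states $\sigma_{l}$ on $\U_{\Lambda_{l}}$,
\[
\fs(\hat{\sigma}_{l})=g_{\m}(\hat{\sigma}_{l})\leq g_{l,\m}(\sigma_{l})+o(1)\qquad\text{as }l\to\infty.
\]
\end{lemma}

\begin{proof}
Fix first $l$ and let $L\to\infty$. If $A$ is even and local, $\tilde{\sigma}_{l}(\alpha_{x}(A^{\ast})\alpha_{y}(A))$ factorizes for large $|x-y|$. Together with periodicity, this gives
\[
\tilde{\sigma}_{l}(A_{L}^{\ast}A_{L})=|\tilde{\sigma}_{l}(A_{L})|^{2}+\mathcal{O}(|\Lambda_{L}|^{-1})\longrightarrow|\hat{\sigma}_{l}(A)|^{2}.
\]
Replace $A$ by $\alpha_{z}(A)$ and average over $z\in\Lambda_{l}$ to obtain $\Delta_{A}(\hat{\sigma}_{l})=|\hat{\sigma}_{l}(A)|^{2}$. Both sides are norm continuous in $A$, so the identity holds for $A=\ee_{a}$. Therefore $\fs(\hat{\sigma}_{l})=g_{\m}(\hat{\sigma}_{l})$.

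The restriction of $\tilde{\sigma}_{l}$ to $\Lambda_{L}+z$ is a product of even states on complete and incomplete blocks. There are $(1-o(1))|\Lambda_{L}|/|\Lambda_{l}|$ complete ones. Additivity, positivity and concavity of $S$ thus yield $s(\hat{\sigma}_{l})\geq S(\sigma_{l})/|\Lambda_{l}|$.

Finally, $|\hat{\sigma}_{l}(\ee_{a})-\sigma_{l}(b_{l,a})|\leq\Vert(\ee_{a})_{l}-b_{l,a}\Vert$, and likewise for $\ee_{\Phi}$ and $u_{l}^{\Phi}$. By Lemma \ref{averages} (i), the energy terms of $g_{\m}(\hat{\sigma}_{l})$ and $g_{l,\m}(\sigma_{l})$ differ by $o(1)$ as $l\to\infty$.
\end{proof}

\begin{corollary}[Approximation of t.i.\ states]\label{recovery}
Every $\rho\in E_{1}$ is the limit of states $\hat{\sigma}_{l}\in E_{1}$ with $\limsup_{l}\fs(\hat{\sigma}_{l})\leq g_{\m}(\rho)$. In particular, $\inf\fs\leq\min g_{\m}$.
\end{corollary}

\begin{proof}
Take $\sigma_{l}:=\rho_{\Lambda_{l}}$, which is even by (S1). For local $A$, all but a vanishing fraction of the translates in $A_{l}$ belong to $\U_{\Lambda_{l}}$. Hence $\hat{\sigma}_{l}\to\rho$. Moreover, $g_{l,\m}(\sigma_{l})\to g_{\m}(\rho)$ by Lemma \ref{averages} (i). Now apply Lemma \ref{blocks}.
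\end{proof}

\subsection{Upper and lower bounds}

Let $\m,\m^{\prime}\in\M$. The bound $\Vert A^{\ast}A-B^{\ast}B\Vert\leq(\Vert A\Vert+\Vert B\Vert)\Vert A-B\Vert$ and the Cauchy--Schwarz inequality show that both $\Vert h_{l,\m}-h_{l,\m^{\prime}}\Vert$ and $\sup|g_{\m}-g_{\m^{\prime}}|$ are at most
\begin{equation}\label{Lipschitz}
(1+\Vert\m\Vert+\Vert\m^{\prime}\Vert)\,\Vert\m-\m^{\prime}\Vert.
\end{equation}
By (S3), the same bound holds for $|p_{l}[h_{l,\m}]-p_{l}[h_{l,\m^{\prime}}]|$, for every $l$.

\begin{lemma}[Upper bound on the pressure]\label{upper}
For every $\m\in\M$,
\[
\bar{p}[h_{l,\m}]\leq-\min g_{\m}.
\]
\end{lemma}

\begin{proof}
\emph{Models without attractions.} Suppose that $\Phi_{a}=\Phi_{a}^{\prime}=0$ on $\A_{-}$. The Gibbs state $\rho_{l}$ of $\m$ in $\Lambda_{l}$ is even, and $\rho_{l}(b_{l,a}^{\ast}b_{l,a})\geq|\rho_{l}(b_{l,a})|^{2}$. By (S3) and Lemma \ref{blocks},
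\[
-p_{l}[h_{l,\m}]=\rho_{l}(h_{l,\m})-\frac{S(\rho_{l})}{\beta|\Lambda_{l}|}\geq g_{l,\m}(\rho_{l})\geq\min g_{\m}-o(1).
\]

\emph{General models.} By (\ref{Lipschitz}) and density, we may assume that $a\mapsto(\Phi_{a},\Phi_{a}^{\prime})$ is a step function with support of finite measure. Its support in $\A_{-}$ splits into finitely many sets $I$ on which it is constant. List the two interactions $\mathfrak{a}(I)^{1/2}\Phi_{a}$ and $\mathfrak{a}(I)^{1/2}\Phi_{a}^{\prime}$ ($a\in I$) of all these sets as $\Psi_{1},\ldots,\Psi_{N}$, and put $X_{k,l}:=u_{l}^{\Psi_{k}}$. For self--adjoint $X,Y$ we have $(X+iY)^{\ast}(X+iY)=X^{2}+Y^{2}+i[X,Y]$. So, by Lemma \ref{averages} (ii),
\[
\int_{\A_{-}}b_{l,a}^{\ast}b_{l,a}\da=\sum_{k=1}^{N}X_{k,l}^{2}+o(1)\quad\text{in norm},\qquad\text{while}\quad\Vert\tau_{-}\Vert_{2}^{2}=\sum_{k=1}^{N}e_{\Psi_{k}}^{2}.
\]
For $t\in\mathbb{R}^{N}$, consider the model without attractions
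\[
\m_{t}:=\Big(\Phi-2\sum_{k}t_{k}\Psi_{k},\{\mathbf{1}_{\A_{+}}\Phi_{a}\},\{\mathbf{1}_{\A_{+}}\Phi_{a}^{\prime}\}\Big).
\]
Expanding the squares, we find
\begin{align}
h_{l,\m}+\sum_{k}(X_{k,l}-t_{k})^{2}&=h_{l,\m_{t}}+|t|^{2}+o(1),\label{square1}\\
g_{\m}+\sum_{k}(e_{\Psi_{k}}-t_{k})^{2}&=g_{\m_{t}}+|t|^{2}.\label{square2}
\end{align}
With or without some of these penalties, $h_{l,\m}$ is a fixed non--commutative polynomial in finitely many $u_{l}^{\Psi}$. By Lemma \ref{averages} (ii), its commutator with each $X_{k,l}$ tends to zero. We can thus apply Lemma \ref{pinning} successively to $X_{1,l},\ldots,X_{N,l}$. Using then (\ref{square1}), the first part of the proof and (\ref{square2}), in this order,
\[
\bar{p}[h_{l,\m}]=\sup_{t\in\mathbb{R}^{N}}\big\{\bar{p}[h_{l,\m_{t}}]-|t|^{2}\big\}\leq-\inf_{t\in\mathbb{R}^{N}}\min\big(g_{\m_{t}}+|t|^{2}\big)\leq-\min g_{\m}.
\]
The limit $l\to\infty$ is always taken at fixed $t$, so no uniformity in $t$ is needed.
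\end{proof}

\begin{proof}[Proof of Theorem \ref{thm pressure}]
For every $\rho\in E_{1}$, (S3) and Lemma \ref{averages} (i) give
\[
p_{l}[h_{l,\m}]\geq-\rho(h_{l,\m})+\frac{S(\rho_{\Lambda_{l}})}{\beta|\Lambda_{l}|}\longrightarrow-\fs(\rho).
\]
Combining this with Corollary \ref{recovery} and Lemma \ref{upper},
\begin{equation}\label{chain}
-\min g_{\m}\leq-\inf\fs\leq\liminf_{l\to\infty}p_{l}[h_{l,\m}]\leq\limsup_{l\to\infty}p_{l}[h_{l,\m}]\leq-\min g_{\m}.
\end{equation}
This proves (i). Assertion (ii) follows from (\ref{Lipschitz}).
\end{proof}

\section{The Set of Generalized t.i.\ Equilibrium States}

\begin{proof}[Proof of Theorem \ref{thm structure}]
Since $E_{1}$ is metrizable,
\[
\Om=\bigcap_{\varepsilon>0}\overline{\{\rho\in E_{1}:\fs(\rho)\leq\inf\fs+\varepsilon\}}.
\]
This set is compact, and it is convex because $\fs$ is affine. It contains $\Mh$, by Corollary \ref{recovery} and the equality $\inf\fs=\min g_{\m}$. Hence $\overline{\mathrm{co}}(\Mh)\subseteq\Om$.

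Conversely, let $\omega\in\Om$ and $\Psi\in\W$. For $t>0$, let $\rho_{t}$ minimize $g_{\m}+te_{\Psi}$. Apply Theorem \ref{thm pressure} to $\m+(t\Psi,0,0)$, and test with a minimizing sequence of $\fs$ converging to $\omega$:
\[
g_{\m}(\rho_{t})+te_{\Psi}(\rho_{t})=\inf(\fs+te_{\Psi})\leq\min g_{\m}+te_{\Psi}(\omega).
\]
It follows that $e_{\Psi}(\rho_{t})\leq e_{\Psi}(\omega)$ and $g_{\m}(\rho_{t})\leq\min g_{\m}+2t\Vert\Psi\Vert$. By lower semi--continuity, any limit point of $\rho_{t}$ as $t\downarrow0$ belongs to $\Mh$. Therefore
\begin{equation}\label{support}
\min_{\rho\in\Mh}e_{\Psi}(\rho)\leq e_{\Psi}(\omega)\qquad\text{for all }\Psi\in\W.
\end{equation}
Let $A\in\U_{\Lambda}$ be even and self--adjoint, with $\Lambda\neq\emptyset$. The interaction whose only non--zero terms are $\Psi_{\Lambda+x}:=\alpha_{x}(A)$ satisfies $e_{\Psi}(\rho)=\rho(A)$ on $E_{1}$. Since t.i.\ states are even and local elements are dense, (\ref{support}) gives $\min_{\rho\in\Mh}\rho(A)\leq\omega(A)$ for every self--adjoint $A\in\U$. By the Hahn--Banach separation theorem, $\omega\in\overline{\mathrm{co}}(\Mh)$.

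This proves (i). As $\Mh$ is closed, (ii) and (iii) follow from (S5).
\end{proof}

\section{The Thermodynamic Game and its Gap Equations}

\subsection{Completion of squares}

By the definition of $\Phi(c)$,
\[
f_{\Phi(c)}=f_{\Phi}+2\re\langle\tau_{+},c_{+}\rangle-2\re\langle\tau_{-},c_{-}\rangle.
\]
Equivalently,
\begin{equation}\label{squares}
f_{\Phi(c)}+\Vert c_{-}\Vert_{2}^{2}-\Vert c_{+}\Vert_{2}^{2}=g_{\m}+\Vert\tau_{-}-c_{-}\Vert_{2}^{2}-\Vert\tau_{+}-c_{+}\Vert_{2}^{2}.
\end{equation}
Theorem \ref{thm pressure} gives $P_{\m}(c)=-\min f_{\Phi(c)}$, and hence
\begin{equation}\label{payoff}
\ff(c_{-},c_{+})=\min\big\{g_{\m}+\Vert\tau_{-}-c_{-}\Vert_{2}^{2}-\Vert\tau_{+}-c_{+}\Vert_{2}^{2}\big\}.
\end{equation}
The infimum over $c_{-}$ commutes with this minimum and removes the first square. The next lemma handles the supremum over $c_{+}$.

\begin{lemma}[Best reply of the repulsive player]\label{variation}
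Let $\varphi:E_{1}\to\mathbb{R}$ be affine and lower semi--continuous. Put
\[
G:=\varphi+\Vert\tau_{+}\Vert_{2}^{2},\qquad G_{c_{+}}:=G-\Vert\tau_{+}-c_{+}\Vert_{2}^{2},\quad c_{+}\in L_{+}^{2}.
\]
Then $c_{+}\mapsto\min G_{c_{+}}$ has a unique maximizer $d_{+}$, and $\min G_{d_{+}}=\min G$. A state $\omega\in E_{1}$ minimizes $G$ iff it minimizes $G_{d_{+}}$ and $\tau_{+}(\omega)=d_{+}$.
\end{lemma}

\begin{proof}
All these functionals are lower semi--continuous, and each $G_{c_{+}}$ is affine. Let $\omega$ be any minimizer of $G$ and set $d_{+}:=\tau_{+}(\omega)$. For $\rho\in E_{1}$ and $\lambda\in(0,1]$,
\[
G(\omega)\leq G((1-\lambda)\omega+\lambda\rho)=(1-\lambda)G(\omega)+\lambda G_{d_{+}}(\rho)+\lambda^{2}\Vert\tau_{+}(\rho)-d_{+}\Vert_{2}^{2}.
\]
Subtract $G(\omega)$, divide by $\lambda$ and let $\lambda\downarrow0$. This gives $G_{d_{+}}(\rho)\geq G(\omega)=G_{d_{+}}(\omega)$. So $\omega$ minimizes $G_{d_{+}}$, and $\min G_{d_{+}}=\min G$. For every $c_{+}$,
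\[
\min G_{c_{+}}\leq G_{c_{+}}(\omega)=\min G-\Vert d_{+}-c_{+}\Vert_{2}^{2}.
\]
Thus $d_{+}$ is the unique maximizer, and in particular does not depend on $\omega$. Conversely, if $\rho$ minimizes $G_{d_{+}}$ and $\tau_{+}(\rho)=d_{+}$, then $G(\rho)=G_{d_{+}}(\rho)=\min G$.
\end{proof}

\subsection{The max--min and min--max problems}

\begin{proof}[Proof of Theorem \ref{thm game}]
($\flat$) Apply Lemma \ref{variation} with $\varphi=f_{\Phi}-\Delta_{-}$, so that $G=\fb$. Theorem \ref{thm pressure} for the model $(\Phi(c_{+}),\{\mathbf{1}_{\A_{-}}\Phi_{a}\},\{\mathbf{1}_{\A_{-}}\Phi_{a}^{\prime}\})$, followed by (\ref{squares}) and (\ref{payoff}), yields
\begin{align*}
\min G_{c_{+}}&=\min\{f_{\Phi(c_{+})}-\Delta_{-}\}-\Vert c_{+}\Vert_{2}^{2}\\
&=\min\{f_{\Phi(c_{+})}-\Vert\tau_{-}\Vert_{2}^{2}\}-\Vert c_{+}\Vert_{2}^{2}\\
&=\min\{g_{\m}-\Vert\tau_{+}-c_{+}\Vert_{2}^{2}\}=\inf_{c_{-}}\ff(c_{-},c_{+}).
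\end{align*}
Maximizing over $c_{+}$ gives $\min\fb=\mathrm{F}_{\m}^{\flat}$.

($\sharp$) Fix $c_{-}$ and apply Lemma \ref{variation} with $\varphi=f_{\Phi(c_{-})}+\Vert c_{-}\Vert_{2}^{2}$. Then $G$ is the functional
\[
G^{c_{-}}:=g_{\m}+\Vert\tau_{-}-c_{-}\Vert_{2}^{2},
\]
and $\min G_{c_{+}}=\ff(c_{-},c_{+})$ by (\ref{payoff}). So $\ff(c_{-},\cdot)$ has a unique maximizer $\rp(c_{-})$, and
\[
\sup_{c_{+}}\ff(c_{-},c_{+})=\min G^{c_{-}}\geq\min g_{\m}.
\]
Equality holds iff $\tau_{-}(\omega)=c_{-}$ for some $\omega\in\Mh$. Hence $\mathrm{F}_{\m}^{\sharp}=\min g_{\m}=-\mathrm{P}_{\m}^{\sharp}$, and $\Cs=\tau_{-}(\Mh)$ is the continuous image of a non--empty compact set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm gap}]
Let $d_{-}\in\Cs$ and $c:=d_{-}+\rp(d_{-})$. We describe the minimizers of $G^{d_{-}}$ in two ways. By Lemma \ref{variation} and (\ref{squares}), they are the states $\omega\in M_{\Phi(c)}$ with $\tau_{+}(\omega)=\rp(d_{-})$. Since $\min G^{d_{-}}=\min g_{\m}$, they are also the states $\omega\in\Mh$ with $\tau_{-}(\omega)=d_{-}$. Consequently,
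\[
\Om(d_{-}+\rp(d_{-}))=\{\omega\in\Mh:\tau_{-}(\omega)=d_{-}\}.
\]
These are the fibers of the surjection $\tau_{-}:\Mh\to\Cs$. So they are non--empty and pairwise disjoint, and (i) holds. Each is convex and compact, being equal to $M_{\Phi(c)}\cap\tau^{-1}(\{c\})$. By Theorem \ref{thm structure}, an extreme point of $\Om$ lies in one of these fibers. It is extreme there because the fiber is a subset of $\Om$. This proves (ii).
\end{proof}

\subsection{Non--cooperative equilibria}

The four main theorems are now proven. As a complement, we recover the equilibria of the extended game of \cite[Theorem 2.37]{BP}, in which the repulsive player chooses a decision rule. We assert continuity of $\rp$ on bounded sets, which covers the weakly convergent sequences treated in \cite[Lemma 8.8]{BP}.

\begin{corollary}[Saddle points of the extended game]
For $d_{-}\in\Cs$, $c_{-}\in L_{-}^{2}$ and any map $r:L_{-}^{2}\to L_{+}^{2}$,
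\[
\ff(d_{-},r(d_{-}))\leq\ff(d_{-},\rp(d_{-}))=-\mathrm{P}_{\m}^{\sharp}\leq\ff(c_{-},\rp(c_{-})).
\]
On bounded sets, $\rp$ is continuous from the weak to the norm topology.
\end{corollary}

\begin{proof}
The inequalities restate Theorem \ref{thm game} ($\sharp$). By Lemma \ref{variation},
\[
G^{c_{-}}\geq\min G^{c_{-}}+\Vert\tau_{+}-\rp(c_{-})\Vert_{2}^{2}.
\]
Let $\omega$ and $\omega^{\prime}$ minimize $G^{c_{-}}$ and $G^{c_{-}^{\prime}}$, respectively. Evaluate this inequality at $\omega^{\prime}$, its analogue for $c_{-}^{\prime}$ at $\omega$, and add:
\[
\Vert\rp(c_{-})-\rp(c_{-}^{\prime})\Vert_{2}^{2}\leq\re\langle\tau_{-}(\omega)-\tau_{-}(\omega^{\prime}),c_{-}-c_{-}^{\prime}\rangle.
\]
Continuity follows, because bounded weakly convergent nets converge uniformly, as functionals, on the norm--compact set $\tau_{-}(E_{1})$.
\end{proof}

\section{Appendix}\label{appendix}

We have used the following standard results.

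\begin{itemize}
\item[(S1)] \emph{Even states.} Every t.i.\ state is even \cite[Example 5.2.21]{BR}. Let $\{I_{j}\}$ be a partition of $\mathbb{Z}^{d}$ into finite sets and let $\sigma_{j}$ be even states on $\U_{I_{j}}$. There is a unique state $\sigma$ on $\U$ with $\sigma(A_{1}\cdots A_{n})=\prod_{j}\sigma_{j}(A_{j})$ for all $n$ and $A_{j}\in\U_{I_{j}}$, and it is even \cite[Theorem 11.2]{AM}. The entropy of a finite product of even states is the sum of their entropies. Indeed, their densities with respect to the tracial state are even, so they commute, and their product is the density of the product state.

\item[(S2)] \emph{Entropy.} On the states of $\U_{\Lambda}$, $S$ is concave and $0\leq S\leq|\Lambda||\mathrm{S}|\ln2$. The entropy density $s$ exists on $E_{1}$ and is affine and weak$^{\ast}$--upper semi--continuous \cite[Section 10]{AM}.

\item[(S3)] \emph{Gibbs variational principle for matrices} \cite[Proposition 6.2.22]{BR}. For self--adjoint $H\in\U_{\Lambda_{l}}$,
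\[
-p_{l}[H]=\min_{\sigma}\Big\{\sigma(H)-\frac{S(\sigma)}{\beta|\Lambda_{l}|}\Big\},
\]
where $\sigma$ runs over the states of $\U_{\Lambda_{l}}$. The minimizer is the Gibbs state, with density proportional to $\mathrm{e}^{-\beta|\Lambda_{l}|H}$. In particular, $H\leq K$ implies $p_{l}[H]\geq p_{l}[K]$, and $|p_{l}[H]-p_{l}[K]|\leq\Vert H-K\Vert$ for all self--adjoint $H,K$.

\item[(S4)] \emph{Mean ergodic theorem} \cite[Theorem IV.2.2]{Isr}. The averages $Q_{l}$ over $\Lambda_{l}$ of a unitary representation of $\mathbb{Z}^{d}$ converge strongly to the orthogonal projection $Q$ onto the invariant vectors. In the GNS representation $(\pi,\xi)$ of $\rho\in E_{1}$, we have $\rho(A_{l}^{\ast}A_{l})=\Vert Q_{l}\pi(A)\xi\Vert^{2}$ and $QQ_{l}=Q$. Hence $\Delta_{A}(\rho)$ exists and equals $\inf_{l}\rho(A_{l}^{\ast}A_{l})$. As a limit of affine functionals $\Delta_{A}$ is affine, and as an infimum of continuous ones it is upper semi--continuous.

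\item[(S5)] \emph{Theorems of Milman and Choquet} \cite[Proposition 1.5 and Section 3]{Phe}. Let $K$ be a compact convex subset of a Hausdorff locally convex space. If $K=\overline{\mathrm{co}}(Z)$, then $\mathcal{E}(K)\subseteq\overline{Z}$. If $K$ is metrizable, then $\mathcal{E}(K)$ is a Borel set and every point of $K$ is the barycenter of a probability measure carried by $\mathcal{E}(K)$.
\end{itemize}

\end{document}
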